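\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\operatorname{Prob}}

\numberwithin{equation}{section}

\begin{document}

\title[Generic noncommutative forms]{Generic noncommutative forms: linear syzygies and Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field and let $T$ be the free associative $k$-algebra on $n \geq 2$ generators. We prove that the Hochster--Laksov theorem on linear syzygies of generic forms holds in $T$, answering a question of Fr\"oberg and Lundqvist. We then show that the quotient of $T$ by any number of generic forms of degrees at least $d$ attains the Golod--Shafarevich lower bound in every degree up to $2d-\log_{n}(64d^{7})$. For $r$ forms of degree $d$, this determines the whole Hilbert series once $r \geq (1+o(1))n^{d}/d$. We also find all exceptions to the Hochster--Laksov theorem in the exterior algebra, which settles a second question of the same authors.
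\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of arbitrary characteristic, and we fix a vector space $V$ of dimension $n \geq 2$. The following theorem of Hochster and Laksov says that generic polynomials have as few linear syzygies as a dimension count allows.

\begin{theorem}[\cite{HL}] \label{thm.commutative}
Let $I$ be the ideal of the symmetric algebra of $V$ generated by $r$ general forms of degree $d \geq 2$. Then
$$
\dim I_{d+1}=\min \Bigl\{ rn, \binom{n+d}{d+1} \Bigr\}.
$$
\end{theorem}

This is the first nontrivial degree of Fr\"oberg's conjecture \cite{froberg}. It was extended to a range of higher degrees by Aubry \cite{aubry}; see also \cite{nenashev}. Our aim is to prove noncommutative counterparts of these results.

Let $T$ be the tensor algebra of $V$, and let $I \subset T$ be the two-sided ideal generated by forms of degrees $d_{1}, \ldots, d_{r} \geq 2$. By the Golod--Shafarevich inequality \cite{GS}, \cite{anick2}, the Hilbert series of $T/I$ is coefficientwise at least
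\begin{equation} \label{eqn.gs}
\bigl[ (1-nt+t^{d_{1}}+\cdots+t^{d_{r}})^{-1} \bigr]_{+},
\end{equation}
where $[-]_{+}$ deletes all terms from the first nonpositive one onwards. The problem of deciding when generic forms attain this bound goes back to Anick \cite{anick1}, \cite{anick2}, who showed that they do not always do so. Most of the work on it concerns quadrics. In that case, Anick proved that the bound is attained in degree three for all $n$ and $r$, and in every degree if $r \leq n^{2}/4$ or $r \geq n^{2}/2$. Further cases are due to Iyudu and Shkarin \cite{IS}. In their survey of generic Hilbert series, Fr\"oberg and Lundqvist ask the following \cite[Question 3.4]{FL}.

\begin{question} \label{question.tensor}
Is the analogue of Theorem \ref{thm.commutative} true in the tensor algebra?
\end{question}

We show that it is, for forms of every degree (Theorem \ref{thm.linear}):

\begin{theorem} \label{thm.introlinear}
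Let $I \subset T$ be generated by $r$ general forms of degree $d \geq 2$. Then
$$
\dim I_{d+1}=\min \{ 2rn, n^{d+1} \}.
$$
\end{theorem}

When $n$ is even, this reduces at once to Anick's case $d=2$. When $n$ is odd, we give an explicit construction.

One can ask the same question in any degree $j<2d$, since two generators cannot occur side by side there. Our main result answers it in all but the last $O(\log d)$ of these degrees. It places no restriction on the number of forms, and it allows their degrees to differ (Theorem \ref{thm.main}):

\begin{theorem} \label{thm.intromain}
Let $I \subset T$ be generated by general forms of degrees $d_{1}, \ldots, d_{r} \geq d \geq 2$. If $j \leq 2d-\log_{n}(64d^{7})$, then
$$
\dim I_{j}=\min \Bigl\{ \sum_{d_{i} \leq j}(j-d_{i}+1)n^{j-d_{i}},\ n^{j} \Bigr\}.
$$
That is, the Hilbert series of $T/I$ agrees with (\ref{eqn.gs}) in these degrees.
\end{theorem}

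In particular, $r$ general forms of degree $d$ attain (\ref{eqn.gs}) in {\it every} degree as soon as $r \geq (1+o(1))n^{d}/d$, where $o(1)$ tends to zero as $d \to \infty$, uniformly in $n$ (Corollary \ref{cor.series}). At the other extreme, a set of non-overlapping words attains (\ref{eqn.gs}) by \cite{anick1}, and there is an absolute constant $c>0$ such that sets of at least $cn^{d}/d$ such words of length $d$ exist \cite{blackburn}. Thus, for large $d$, the generic Hilbert series is now determined unless $r$ is within a bounded factor of $n^{d}/d$. We do not settle this remaining range, and we do not know whether the logarithmic term in Theorem \ref{thm.intromain} can be removed (see Remark \ref{rem.limit}).

The proof of Theorem \ref{thm.intromain} has two steps. The first (Section \ref{section.balanced}) is a dimension count on an incidence variety stratified by rank. Such counts are standard in this subject and in the theory of quiver representations; see \cite{HL}, \cite{aubry} and \cite{schofield}. It reduces the theorem to a quantitative stability property of multiplication, of the kind studied for Kronecker modules in \cite{reineke}: every space of multipliers must generate sufficiently many elements of $T_{j}$. In a polynomial ring, one would check this on monomial subspaces by passing to initial terms. This reduction is not available for two-sided multiplication (Remark \ref{rem.nomonomial}). In the second step (Section \ref{section.higher}), we instead order words by random labels attached to their central subwords, and we obtain the required estimate from the conditional independence of the two ends of a word. Random orderings of short subwords are familiar from string algorithms \cite{SWA}.

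Finally, we consider the exterior algebra $\Lambda V$. Here the analogue of Theorem \ref{thm.commutative} can fail. Fr\"oberg and L\"owall found that it fails for two quadrics in five variables \cite[Theorem 10.1]{FLo} (see also \cite{CLN}), and Fr\"oberg and Lundqvist ask whether there are other counterexamples \cite[Question 5.2]{FL}. A single form of odd degree $n-2$ is one, as follows from work of Lundqvist and Nicklasson \cite{LN}. We prove that there are no more (Theorem \ref{thm.exterior}):

\begin{theorem}
Let $I \subset \Lambda V$ be generated by $r$ general forms of degree $d$, where $2 \leq d \leq n-1$. Then
$$
\dim I_{d+1}=\min \Bigl\{ rn, \binom{n}{d+1} \Bigr\}
$$
unless
\begin{itemize}
\item $(n,d,r)=(5,2,2)$, or
\item $n$ is odd, $d=n-2$ and $r=1$.
\end{itemize}
In these two cases the dimension is smaller by exactly one.
\end{theorem}

\medskip
\noindent
{\it Notation and conventions:} A statement holds for {\it general} forms if it holds on a nonempty Zariski open subset of the space of coefficients. Since such a subset has points over every infinite field, our theorems remain valid over infinite fields. We fix an ordered basis of $V$, whose elements we call {\it letters}, so that the words of length $j$ form a basis of $T_{j}=V^{\otimes j}$. Tensor products of elements and of subspaces of $T$ are written by juxtaposition. Given a total order on the words of length $j$, a {\it leading word} of a subspace $M \subset T_{j}$ is the largest word occurring in some nonzero element of $M$. There are exactly $\dim M$ leading words, and the other words form a basis of $T_{j}/M$.

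\section{Definition and basic properties of balanced pairings} \label{section.balanced}
In this section, we give a criterion for multiplication by general elements to have maximal rank.

By a {\it pairing} we mean a bilinear map $U \times P \rightarrow W$, written $(f,p) \mapsto f \cdot p$, between nonzero finite dimensional vector spaces. We put $m=\dim P$ and $w=\dim W$. If $K \subset P$ is a subspace, then $U \cdot K$ denotes the span of all $f \cdot p$ with $f \in U$ and $p \in K$. The {\it rank} of $\xi \in W^{*}$ is the rank of the bilinear form $(f,p) \mapsto \xi(f \cdot p)$, and $Z_{\rho} \subset W^{*}$ denotes the locally closed set of functionals of rank $\rho$.

\begin{definition} \label{def.balanced}
A pairing is {\it balanced} if $\dim Z_{\rho} \leq \rho w/m$ whenever $Z_{\rho}$ is nonempty.
\end{definition}

\begin{example} \label{eg.scalar}
Scalar multiplication $W \times k \rightarrow W$ is balanced, since $Z_{0}=\{0\}$ and $Z_{1}=W^{*} \setminus \{0\}$.
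\end{example}

\begin{proposition} \label{prop.maxrank}
Let $U_{i} \times P_{i} \rightarrow W$, $1 \leq i \leq r$, be balanced pairings with the same target. Then, for general $(f_{1}, \ldots, f_{r}) \in \prod_{i} U_{i}$, the map
$$
\bigoplus_{i}P_{i} \longrightarrow W, \qquad (p_{i}) \longmapsto \sum_{i} f_{i} \cdot p_{i}
$$
is injective or surjective.
\end{proposition}

\begin{proof}
Put $m_{i}=\dim P_{i}$, and suppose first that $\sum_{i} m_{i} \geq w$. The tuples for which the map is not surjective form the image in $\prod_{i}U_{i}$ of
$$
\Gamma = \bigl\{ ([\xi],(f_{i})) \in \mathbb{P}(W^{*}) \times \textstyle\prod_{i}U_{i} \ : \ \xi(f_{i} \cdot P_{i})=0 \text{ for all } i \bigr\}.
$$
Stratify $\mathbb{P}(W^{*})$ by the ranks $\rho_{1}, \ldots, \rho_{r}$ of $\xi$ for the $r$ pairings. On a nonempty stratum, let $\lambda=\min_{i} \rho_{i}/m_{i}$. Since the pairings are balanced, the dimension of the stratum is at most
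$$
\lambda w-1 \leq \sum_{i}\lambda m_{i}-1 \leq \sum_{i}\rho_{i}-1.
$$
The fibres of $\Gamma$ over the stratum are linear subspaces of $\prod_{i}U_{i}$ of codimension $\sum_{i}\rho_{i}$. Hence $\dim \Gamma < \dim \prod_{i}U_{i}$, and the map is surjective for a general tuple.

Now suppose $\sum_{i}m_{i}<w$. Append $w-\sum_{i}m_{i}$ copies of the pairing in Example \ref{eg.scalar}. By the first part, the enlarged map is surjective for some tuple. Its source has dimension $w$, so it is also injective. Thus the original map is injective for some tuple, and hence for a general one.
\end{proof}

The following sufficient condition is the one we will use in the tensor algebra.

\begin{lemma} \label{lemma.expand}
Suppose that every subspace $K \subset P$, of dimension $s$ and codimension $\rho$, satisfies
$$
\dim W/(U \cdot K) \leq \frac{\rho w}{m}-s\rho.
$$
Then the pairing is balanced.
\end{lemma}

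\begin{proof}
Sending $\xi \in Z_{\rho}$ to $K=\{p : \xi(U \cdot p)=0\}$ defines a morphism from $Z_{\rho}$ to a Grassmannian of dimension $s\rho$. The fibre over $K$ is contained in $(W/(U \cdot K))^{*}$.
\end{proof}

\section{Linear syzygies in the tensor algebra} \label{section.linear}
In this section, we answer Question \ref{question.tensor}. We begin with the quadrics from which our examples are built.

\begin{lemma} \label{lemma.quadrics}
Let $V'$ be a vector space of even dimension $2h$. Then there are a subspace $Q \subset V'V'$ of dimension $2h^{2}$, subspaces $H_{2},H_{3},\ldots$ of $V'$ of dimension $h$, and an automorphism $\phi$ of $V'$, such that
\begin{enumerate}
\item $QV' \cap V'Q=0$,
\item $H_{i} \cap H_{j}=0$ for $i \neq j$, and $Q \cap H_{j}V'=Q \cap V'H_{j}=0$ for all $j$, and
\item $(\phi \otimes \phi)(Q)$ has zero intersection with $Q$ and with each $H_{j}V'$.
\end{enumerate}
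\end{lemma}

\begin{proof}
It is enough to treat $h=1$, since we may then tensor $V'$ and $H_{j}$ with $k^{h}$, tensor $Q$ with $k^{h} \otimes k^{h}$, and tensor $\phi$ with the identity. So let $x,y$ be a basis of $V'$, and let $Q$ be spanned by $xy$ and $x^{2}-y^{2}$. Modulo the ideal generated by $Q$, we have
$$
y^{2}x=x^{3}=xy^{2}=0 \quad \text{and} \quad yx^{2}=y^{3}=x^{2}y=0,
$$
while all other words of length three contain $xy$. Thus $QV'+V'Q$ has dimension eight, which proves (1).

The only decomposable tensors in $Q$ are the multiples of $xy$. Hence (2) holds if the $H_{j}$ are distinct lines different from $kx$ and $ky$. Finally, choose $c \in k$ with $c^{2} \neq 0,1$, and put $\phi(x)=y$ and $\phi(y)=cx$. Then $(\phi \otimes \phi)(Q)$ is spanned by $yx$ and $y^{2}-c^{2}x^{2}$. It meets $Q$ in zero, and its only decomposable tensors are the multiples of $yx$. This proves (3).
\end{proof}

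\begin{proposition} \label{prop.half}
For every $d \geq 2$ there is a subspace $R \subset T_{d}$ of dimension $\lfloor n^{d}/2 \rfloor$ such that $RV \cap VR=0$.
\end{proposition}

\begin{proof}
If $n$ is even, apply Lemma \ref{lemma.quadrics} to $V'=V$ and take $R=QT_{d-2}$. Then $RV \cap VR=(QV \cap VQ)T_{d-2}=0$.

Suppose $n$ is odd. Write $V=V' \oplus kz$ and apply Lemma \ref{lemma.quadrics} to $V'$. For $J \subset \{1, \ldots, d\}$, let $V_{J} \subset T_{d}$ be the product having $V'$ in the positions belonging to $J$ and $z$ in the others. Then $T_{d}=\bigoplus_{J}V_{J}$, and deleting the factors $z$ identifies $V_{J}$ with $(V')^{\otimes |J|}$. For $J \neq \emptyset, \{1\}, \{d\}$, define $R_{J} \subset V_{J}$ by
$$
R_{J}=\begin{cases} Q \otimes (V')^{\otimes (|J|-2)} & \text{if } \min J=1, \\ H_{j} \otimes (V')^{\otimes (|J|-1)} & \text{if } \min J=j \geq 2. \end{cases}
$$
Let
$$
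S=\{az^{d-1}-z^{d-1}\phi(a) : a \in V'\} \subset V_{\{1\}} \oplus V_{\{d\}},
$$
and put $R=S \oplus \bigoplus_{J}R_{J}$. Each summand has half the dimension of the space in which it was defined, so $\dim R=(n^{d}-1)/2$.

Decompose $T_{d+1}$ in the same way, using subsets $J$ of $\{1, \ldots, d+1\}$. We group these subsets into blocks. The singletons form one block, the three sets $\{1,2\}$, $\{1,d+1\}$, $\{d,d+1\}$ form a second, and every other subset forms a block by itself. Both $RV$ and $VR$ are direct sums of their intersections with the blocks, so we may treat one block at a time. Neither space has a component at $J=\emptyset$.

Consider the singletons. Let $(a_{1}, \ldots, a_{d+1})$ be the components of an element of $RV \cap VR$ in this block. Membership in $RV$ gives $a_{d+1}=0$ and $a_{d}=-\phi(a_{1})$, while membership in $VR$ gives $a_{1}=0$ and $a_{d+1}=-\phi(a_{2})$. Hence $a_{1},a_{2},a_{d},a_{d+1}$ vanish. For $3 \leq j \leq d-1$, we have $a_{j} \in H_{j} \cap H_{j-1}=0$.

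Next, consider the second block, with its three sets in the order listed above. The elements of $RV$ and of $VR$ in this block have the respective forms
$$
\bigl(\alpha,\ \beta,\ -(\phi \otimes 1)\beta \bigr) \quad \text{and} \quad \bigl(\beta',\ -(1 \otimes \phi)\beta',\ \alpha' \bigr),
$$
where $\beta,\beta' \in V'V'$, $\alpha \in Q$ and $\alpha' \in R_{\{d-1,d\}}$. If these are equal, then $\beta' \in Q$ and $(\phi \otimes \phi)\beta' \in R_{\{d-1,d\}}$. The last space is $Q$ if $d=2$, and is $H_{d-1}V'$ if $d>2$. By Lemma \ref{lemma.quadrics}(3), $\beta'=0$, so $\beta=0$ and the element vanishes.

Finally, let $J$ be any remaining subset, and let $j<j'$ be its two smallest elements. Up to a common tensor power of $V'$ on the right, the intersections of $RV$ and $VR$ with $V_{J}$ are, respectively,
\begin{itemize}
\item $H_{j}$ and $H_{j-1}$, if $j \geq 3$,
\item $H_{2}V'$ and $Q$, if $j=2$,
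\item $Q$ and $V'H_{j'-1}$, if $j=1$ and $j' \geq 3$, and
\item $QV'$ and $V'Q$, if $j=1$ and $j'=2$ (in which case $|J| \geq 3$).
\end{itemize}
In each case they meet in zero by Lemma \ref{lemma.quadrics}.
\end{proof}

\begin{theorem} \label{thm.linear}
If $I \subset T$ is generated by $r$ general forms of degree $d \geq 2$, then $\dim I_{d+1}=\min\{2rn,n^{d+1}\}$.
\end{theorem}

\begin{proof}
The right-hand side is an upper bound for all choices of forms, so by semicontinuity it suffices to give one example. Let $R$ be as in Proposition \ref{prop.half}. If $r \leq \lfloor n^{d}/2 \rfloor$, take $r$ linearly independent elements of $R$. Otherwise $r \geq \lceil n^{d}/2 \rceil=\dim R^{\perp}$, where $R^{\perp} \subset (V^{*})^{\otimes d}$ is the annihilator of $R$. Since
$$
R^{\perp}V^{*}+V^{*}R^{\perp}=(RV \cap VR)^{\perp}=(V^{*})^{\otimes (d+1)},
$$
we may identify $V^{*}$ with $V$ and take $r$ elements spanning $R^{\perp}$.
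\end{proof}

\section{Syzygies of higher degree in the tensor algebra} \label{section.higher}
In this section, we show that two-sided multiplication of forms of degree $d$ into degree $d+e$ is balanced when $e$ is not too close to $d$, and we deduce Theorem \ref{thm.intromain}.

\subsection{Notation and preliminary remarks} \label{sub.notation}
Fix integers $d>e \geq 1$, and put
$$
\ell=d-e, \qquad N=e+1, \qquad \eta=n^{-\ell}.
$$
Until the end of Section \ref{sub.middle}, we assume that
\begin{equation} \label{eqn.hyp}
64N^{7}\eta \leq 1.
\end{equation}
A {\it context} is a pair of words $(a,b)$ of total length $e$, and its {\it position} is the length of $a$. Let $P_{i}$ be the vector space with basis the contexts of position $i$, and let $P=\bigoplus_{i=0}^{e}P_{i}$. We identify each $P_{i}$ with $T_{e}$ by $(a,b) \mapsto ab$, and we order its basis lexicographically. With $U=T_{d}$ and $W=T_{d+e}$, we study the pairing
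\begin{equation} \label{eqn.pairing}
U \times P \longrightarrow W, \qquad f \cdot (a,b)=afb.
\end{equation}
Thus $f \cdot P$ is the degree $d+e$ part of the ideal generated by $f$. The dimensions $m=Nn^{e}$ and $w=n^{d+e}$ satisfy
\begin{equation} \label{eqn.numerics}
Nw=n^{d}m, \qquad m=N\eta n^{d}, \qquad m^{2}=N^{2}\eta w.
\end{equation}

Fix a subspace $K \subset P$ of dimension $s$ and codimension $\rho$, and put $q=\dim W/(U \cdot K)$. By Lemma \ref{lemma.expand} and (\ref{eqn.numerics}), the inequality we need is
\begin{equation} \label{eqn.goal}
Nq \leq n^{d}\rho-Ns\rho.
\end{equation}

\begin{remark} \label{rem.nomonomial}
If $x$ is a letter and $p=(x,1)-(1,x)$, then $f \cdot p=xf-fx$. Which of the two terms is lexicographically larger depends on the word $f$, and for $f=x^{d}$ they cancel. For this reason, we cannot simply replace $K$ by a subspace spanned by contexts.
\end{remark}

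For each word $\omega$ of length $d+e$ and each $0 \leq i \leq e$, there is a unique factorization
$$
\omega=f_{i}(\omega) \cdot p_{i}(\omega)
$$
in which $f_{i}(\omega)$ is a word of length $d$ and $p_{i}(\omega)$ is a context of position $i$.

Call a word $f$ of length $d$ {\it plain} if the $m$ words $afb$, for $(a,b)$ a context, are distinct. In that case $\dim (f \cdot K)=s$. If $f$ is not plain, then $afb=a'fb'$ for two contexts of different positions, so $f$ has a period between $1$ and $e$. Hence the number of words which are not plain is at most
\begin{equation} \label{eqn.plain}
n+n^{2}+\cdots+n^{e} \leq 2n^{e}.
\end{equation}

\subsection{Subspaces of small dimension or codimension}

\begin{lemma} \label{lemma.smallcodim}
If $\rho \leq n^{e}/(2N)$, then (\ref{eqn.goal}) holds.
\end{lemma}

\begin{proof}
The subspaces $K \cap P_{0}$ and $K \cap P_{e}$ have codimension at most $\rho$ in $T_{e}$, and $U \cdot K$ contains $T_{d}(K \cap P_{0})+(K \cap P_{e})T_{d}$. Since $W=T_{e}T_{\ell}T_{e}$, it follows that $q \leq \rho^{2}n^{\ell}$, whence $Nq \leq n^{d}\rho/2$. On the other hand, $Ns\rho \leq Nm\rho=N^{2}\eta n^{d}\rho \leq n^{d}\rho/2$ by (\ref{eqn.numerics}) and (\ref{eqn.hyp}).
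\end{proof}

\begin{lemma} \label{lemma.smalldim}
If $s \leq n^{e}/(2N)$, then (\ref{eqn.goal}) holds.
\end{lemma}

\begin{proof}
Order the words of length $d+e$ lexicographically. We count the pairs $(\omega,i)$ such that $f_{i}(\omega)$ is plain and $\omega$ is a leading word of $f_{i}(\omega) \cdot K$. Each plain word gives exactly $s$ pairs, so by (\ref{eqn.plain}) there are at least $(n^{d}-2n^{e})s$ of them.

Every $\omega$ which occurs is one of the $w-q$ leading words of $U \cdot K$. Suppose $\omega$ occurs with all $N$ values of $i$. Taking $i=0$, we see that the last $e$ letters of $\omega$ form a leading word of the projection of $K$ to $P_{0}$. Taking $i=e$, we see that its first $e$ letters form a leading word of the projection of $K$ to $P_{e}$. Both projections have dimension at most $s$, so there are at most $s^{2}n^{\ell}$ such $\omega$. Every other word occurs in at most $e$ pairs. Therefore
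$$
(n^{d}-2n^{e})s \leq e(w-q)+s^{2}n^{\ell}.
$$
Since $n^{e}=\eta n^{d}$ and $sn^{\ell} \leq n^{d}/(2N)$, we obtain
$$
N(w-q) \geq \frac{N}{e}\Bigl(1-2\eta-\frac{1}{2N}\Bigr)n^{d}s=\Bigl(1+\frac{1-4N\eta}{2e}\Bigr)n^{d}s \geq (1+N^{2}\eta)n^{d}s,
$$
where the last step uses $(4N+2eN^{2})\eta \leq 2N^{3}\eta \leq 1$. As $N^{2}\eta n^{d}=Nm \geq N\rho$, we conclude that $N(w-q) \geq n^{d}s+Ns\rho$. This is (\ref{eqn.goal}), because $Nw=n^{d}(s+\rho)$.
\end{proof}

\subsection{Subspaces of intermediate dimension} \label{sub.middle}
Put $\delta=\min\{s,\rho\}/m$. The two preceding lemmas cover the case $\delta \leq 1/(2N^{2})$. For the remaining subspaces we use a different family of orders.

A word $\omega$ of length $d+e=\ell+2e$ has $2e+1$ subwords of length $\ell$. We denote them, from left to right, by $c_{-e}(\omega), \ldots, c_{e}(\omega)$, and we call $c_{0}(\omega)$ the {\it centre} of $\omega$. We call $\omega$ {\it good} if these subwords are distinct. For $t<t'$, the equation $c_{t}(\omega)=c_{t'}(\omega)$ expresses $\ell$ of the letters of $\omega$ in terms of earlier letters, so it has $\eta w$ solutions. Hence
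\begin{equation} \label{eqn.good}
\#\{\omega : \omega \text{ is not good}\} \leq e(2e+1)\eta w.
\end{equation}
Comparing positions of letters shows that, for $0 \leq i,j \leq e$,
\begin{equation} \label{eqn.centre}
c_{0}(f_{i}(\omega) \cdot p)=c_{i-j}(\omega) \quad \text{for every context $p$ of position $j$.}
\end{equation}
In particular, if $\omega$ is good, then every $f_{i}(\omega)$ is plain.

A {\it labelling} is an injective map $\tau$ from the set of words of length $\ell$ to $[0,1]$. Given a labelling, we order the words of length $d+e$ by the labels of their centres, breaking ties lexicographically.

\begin{definition}
A good word $\omega$ is {\it mixed} if it is a leading word of $f_{i}(\omega) \cdot K$ for some, but not all, $i \in \{0, \ldots, e\}$. We write $M(\tau)$ for the number of mixed words.
\end{definition}

\begin{lemma} \label{lemma.mixed}
For every labelling $\tau$, we have $Nq \leq n^{d}\rho+2s\rho-M(\tau)$.
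\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the set of the $q$ words which are not leading words of $U \cdot K$. For a word $f$ of length $d$, let $\nu(f)$ be the number of contexts $p$ with $f \cdot p \in \mathcal{B}$. Each word has $N$ factorizations, so
\begin{equation} \label{eqn.sumnu}
Nq=\sum_{f}\nu(f)=n^{d}\rho+\sum_{f}(\nu(f)-\rho).
\end{equation}

The image of $f \cdot P$ in $W/(U \cdot K)$ has dimension at most $\rho$, and $\mathcal{B}$ is a basis of this quotient. Thus at most $\rho$ words of $\mathcal{B}$ have the form $f \cdot p$, and $\nu(f) \leq \min\{m,N\rho\}$. It follows that
$$
\nu(f)-\rho \leq \min\{s,e\rho\} \leq \frac{\rho}{m}\, s+\frac{s}{m}\, e\rho=\frac{s\rho}{n^{e}}.
$$
By (\ref{eqn.plain}), the words which are not plain contribute at most $2s\rho$ to the last sum in (\ref{eqn.sumnu}).

If $f$ is plain, then exactly $\rho$ of the $m$ words $f \cdot p$ are not leading words of $f \cdot K$, and these include all those which lie in $\mathcal{B}$. Hence $\rho-\nu(f)$ is the number of words $f \cdot p$ which are leading words of $U \cdot K$ but not of $f \cdot K$. Every mixed word is counted in this way for at least one plain $f$. So the plain words contribute at most $-M(\tau)$.
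\end{proof}

\begin{lemma} \label{lemma.random}
There is a labelling $\tau$ such that
$$
M(\tau) \geq \Bigl( \frac{\delta^{2}}{8e}-e(2e+1)\eta \Bigr) w.
$$
\end{lemma}

\begin{proof}
For $0 \leq i \leq e$ and $S \subset \{0, \ldots, e\} \setminus \{i\}$, let $\mathcal{L}_{i}(S)$ be the set of leading contexts of the projection to $P_{i}$ of
$$
K \cap \Bigl( P_{i}+\sum_{j \in S}P_{j} \Bigr).
$$
If $\prec$ is any total order on $\{0, \ldots, e\}$, then the projections belonging to the sets $S=\{j : j \prec i\}$ are the successive quotients of a filtration of $K$. Therefore
\begin{equation} \label{eqn.filtration}
\sum_{i=0}^{e} \bigl| \mathcal{L}_{i}(\{j : j \prec i\}) \bigr|=s.
\end{equation}
Moreover, by (\ref{eqn.centre}), a good word $\omega$ is a leading word of $f_{i}(\omega) \cdot K$ if and only if
\begin{equation} \label{eqn.local}
p_{i}(\omega) \in \mathcal{L}_{i}\bigl( \{ j : \tau(c_{i-j}(\omega))<\tau(c_{0}(\omega)) \} \bigr).
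\end{equation}

Now let $\omega$ be a uniformly random word of length $d+e$, and let $\tau_{-e}, \ldots, \tau_{e}$ be uniformly random elements of $[0,1]$, all these choices being independent. Let $E_{i}$ be the event that
$$
p_{i}(\omega) \in \mathcal{L}_{i}(\{j : \tau_{i-j}<\tau_{0}\}),
$$
and let $D$ be the probability that some, but not all, of $E_{0}, \ldots, E_{e}$ occur. If the values of a labelling $\tau$ are chosen independently and uniformly, then for each fixed good word the labels of its $2e+1$ subwords have the same joint distribution as $\tau_{-e}, \ldots, \tau_{e}$. By (\ref{eqn.local}) and (\ref{eqn.good}), the expected value of $M(\tau)$ is therefore at least $(D-e(2e+1)\eta)w$. It remains to prove that
\begin{equation} \label{eqn.D}
D \geq \frac{\delta^{2}}{8e}.
\end{equation}
This is clear if $D>\delta/2$, so assume $D \leq \delta/2$.

We first estimate $\Prob(E_{0})$. For each $i$, the context $p_{i}(\omega)$ is uniformly distributed among the $n^{e}$ contexts of position $i$. The set $\{j : \tau_{i-j}<\tau_{0}\}$ is independent of it, and is distributed as the set of predecessors of $i$ in a uniformly random total order of $\{0, \ldots, e\}$. Averaging (\ref{eqn.filtration}) over all total orders thus gives
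$$
\frac{1}{N}\sum_{i=0}^{e}\Prob(E_{i})=\frac{s}{Nn^{e}}=\frac{s}{m}.
$$
All the numbers $\Prob(E_{i})$ lie between $\Prob(\bigcap_{i} E_{i})$ and $\Prob(\bigcup_{i} E_{i})$, which differ by $D$. Hence $|\Prob(E_{0})-s/m| \leq \delta/2$, and so
\begin{equation} \label{eqn.E0}
\delta/2 \leq \Prob(E_{0}) \leq 1-\delta/2.
\end{equation}

Next, we condition on $\tau_{0}=t$. The event $E_{0}$ then depends only on the last $e$ letters of $\omega$ and on $\tau_{-e}, \ldots, \tau_{-1}$. The event $E_{e}$ depends only on the first $e$ letters of $\omega$ and on $\tau_{1}, \ldots, \tau_{e}$. These two events are therefore conditionally independent. Writing $\varphi(t)$ and $\psi(t)$ for their conditional probabilities, we find that
$$
D \geq \int_{0}^{1} \bigl( \varphi(1-\psi)+(1-\varphi)\psi \bigr)\, dt \geq \int_{0}^{1}\min\{\varphi,1-\varphi\}\, dt.
$$
Changing $\tau_{0}$ from $t$ to $t'$ has no effect on $E_{0}$ unless one of $\tau_{-e}, \ldots, \tau_{-1}$ lies between $t$ and $t'$. Thus $|\varphi(t)-\varphi(t')| \leq e|t-t'|$. In particular, $\varphi$ is continuous, and it takes its mean value $\Prob(E_{0})$ at some $t_{0} \in [0,1]$. By (\ref{eqn.E0}),
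$$
\min\{\varphi(t),1-\varphi(t)\} \geq \frac{\delta}{2}-e|t-t_{0}|.
$$
Since $\delta/(2e) \leq 1/2$, there is an interval of length $\delta/(2e)$ in $[0,1]$ having $t_{0}$ as an endpoint. Integrating over it gives (\ref{eqn.D}).
\end{proof}

\begin{lemma} \label{lemma.middle}
If $\delta \geq 1/(2N^{2})$, then (\ref{eqn.goal}) holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma.mixed}, it suffices to find a labelling with $M(\tau) \geq (N+2)s\rho$. By (\ref{eqn.numerics}), we have $s\rho \leq \delta m^{2}=\delta N^{2}\eta w$. So, by Lemma \ref{lemma.random}, it suffices to show that
$$
\frac{1}{8e} \geq \eta \Bigl( \frac{(N+2)N^{2}}{\delta}+\frac{e(2e+1)}{\delta^{2}} \Bigr).
$$
Since $1/\delta \leq 2N^{2}$, the right-hand side is at most
$$
\eta N^{4}\bigl( 2(N+2)+4e(2e+1) \bigr)=\eta N^{4}(8e^{2}+6e+6) \leq 8N^{6}\eta,
$$
and this is at most $1/(8N)$ by (\ref{eqn.hyp}).
\end{proof}

\subsection{Statement and proof of the main theorem}
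Lemmas \ref{lemma.smallcodim}, \ref{lemma.smalldim} and \ref{lemma.middle} establish (\ref{eqn.goal}) for every subspace $K$. Together with Lemma \ref{lemma.expand}, they prove the following.

\begin{proposition} \label{prop.balanced}
If $e \geq 1$ and $n^{d-e} \geq 64(e+1)^{7}$, then the pairing (\ref{eqn.pairing}) is balanced.
\end{proposition}

\begin{theorem} \label{thm.main}
Let $I \subset T$ be generated by general forms of degrees $d_{1}, \ldots, d_{r} \geq d \geq 2$. Suppose $j \geq d$ and
\begin{equation} \label{eqn.range}
n^{2d-j} \geq 64(j-d+1)^{7},
\end{equation}
as is the case if $d \leq j \leq 2d-\log_{n}(64d^{7})$. Then
$$
\dim I_{j}=\min \Bigl\{ \sum_{d_{i} \leq j}(j-d_{i}+1)n^{j-d_{i}},\ n^{j} \Bigr\},
$$
and $\dim (T/I)_{j}$ is the coefficient of $t^{j}$ in (\ref{eqn.gs}).
\end{theorem}

\begin{proof}
Forms of degree greater than $j$ play no role. For each of the others, put $e_{i}=j-d_{i}$ and consider two-sided multiplication of $T_{d_{i}}$ into $T_{j}$. If $e_{i}=0$, this pairing is balanced by Example \ref{eg.scalar}. If $e_{i} \geq 1$, it is balanced by Proposition \ref{prop.balanced}, since $d_{i}-e_{i} \geq 2d-j$ and $e_{i} \leq j-d$. The formula for $\dim I_{j}$ now follows from Proposition \ref{prop.maxrank}.

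For the last assertion, note that (\ref{eqn.range}) forces $j<2d$, and that
$$
\Bigl( 1-nt+\sum_{i} t^{d_{i}} \Bigr)^{-1} \equiv \frac{1}{1-nt}-\frac{\sum_{i}t^{d_{i}}}{(1-nt)^{2}} \pmod{t^{2d}}.
$$
For $j<2d$, the coefficient of $t^{j}$ is thus $\gamma_{j}=n^{j}-\sum_{d_{i} \leq j}(j-d_{i}+1)n^{j-d_{i}}$. Since $\gamma_{j}/n^{j}$ is nonincreasing in $j$, the corresponding coefficient of (\ref{eqn.gs}) is $\max\{\gamma_{j},0\}$.
\end{proof}

Theorem \ref{thm.intromain} follows, since it is trivial for $j<d$.

\begin{corollary} \label{cor.series}
Let $d \geq 2$ and $e \geq 1$, and suppose that either $e=1$ or $n^{d-e} \geq 64(e+1)^{7}$.
\begin{enumerate}
\item The least number of forms of degree $d$ generating an ideal which contains $T_{d+e}$ is $\lceil n^{d}/(e+1) \rceil$.
\item If $r \geq n^{d}/(e+1)$, then the quotient of $T$ by $r$ general forms of degree $d$ has Hilbert series $[(1-nt+rt^{d})^{-1}]_{+}$.
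\end{enumerate}
For large $d$, one may take $e=d-\lceil \log_{n}(64d^{7}) \rceil$.
\end{corollary}

\begin{proof}
An ideal $I$ generated by $r$ forms of degree $d$ satisfies $\dim I_{d+e} \leq r(e+1)n^{e}$. Together with Theorems \ref{thm.linear} and \ref{thm.main}, this gives (1). Our hypothesis is preserved when $e$ is replaced by a smaller positive integer, so the two series in (2) agree in degrees at most $d+e$. Both vanish in degree $d+e$, and hence in all higher degrees.
\end{proof}

\begin{remark} \label{rem.limit}
The constants in (\ref{eqn.range}) are not optimal, but some logarithmic loss is inherent in the use of balanced pairings. Indeed, every $\xi \in W^{*}$ has rank at most $\dim U=n^{d}$, so (\ref{eqn.pairing}) can be balanced only if $m \leq n^{d}$, that is, only if $n^{d-e} \geq e+1$.
\end{remark}

\section{Linear syzygies in the exterior algebra} \label{section.exterior}
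In this section, we apply Proposition \ref{prop.maxrank} to the pairing
\begin{equation} \label{eqn.wedge}
\Lambda^{d}V \times V \longrightarrow \Lambda^{d+1}V, \qquad (f,v) \longmapsto f \wedge v,
\end{equation}
where $2 \leq d \leq n-1$. We then treat by hand the cases that it does not cover.

\begin{lemma} \label{lemma.wedge}
If $d \neq n-2$ and $(n,d) \neq (5,2)$, then the pairing (\ref{eqn.wedge}) is balanced.
\end{lemma}

\begin{proof}
Let $\xi$ have rank $\rho$, and let $K=\{v : \xi(\Lambda^{d}V \wedge v)=0\}$. Then $K$ has codimension $\rho$, and $\xi$ factors through $\Lambda^{d+1}(V/K)$. Thus either $\xi=0$ or $d+1 \leq \rho \leq n$, and in the latter case
$$
\dim Z_{\rho} \leq \rho(n-\rho)+\binom{\rho}{d+1}.
$$
We must show that this is at most $\frac{\rho}{n}\binom{n}{d+1}$. After multiplication by $(d+1)/\rho$, the inequality becomes
$$
(d+1)(n-\rho)+\binom{\rho-1}{d} \leq \binom{n-1}{d}.
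$$
The left-hand side is a convex function of the integer $\rho$, and equality holds at $\rho=n$. So it is enough to treat $\rho=d+1$. With $l=n-d-1$, this case reads
\begin{equation} \label{eqn.binomial}
(d+1)l+1 \leq \binom{d+l}{d}.
\end{equation}
It holds for $l=0$, for $(d,l)=(2,3)$, and for $l=2$ and $d \geq 3$, where it amounts to $d^{2}-d-4 \geq 0$. If $l \geq 2$ is increased by one, the left-hand side of (\ref{eqn.binomial}) grows by $d+1$, while the right-hand side grows by $\binom{d+l}{d-1} \geq d+l$. Hence (\ref{eqn.binomial}) holds unless $l=1$ or $(d,l)=(2,2)$, and these are the excluded cases.
\end{proof}

\begin{theorem} \label{thm.exterior}
Let $I \subset \Lambda V$ be generated by $r \geq 1$ general forms of degree $d$, where $2 \leq d \leq n-1$. Then $\dim I_{d+1}=\min\{rn,\binom{n}{d+1}\}$, unless $(n,d,r)=(5,2,2)$, or $n$ is odd and $(d,r)=(n-2,1)$. In these cases the dimension is smaller by one.
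\end{theorem}

\begin{proof}
By Lemma \ref{lemma.wedge} and Proposition \ref{prop.maxrank}, we may assume that $d=n-2$ or $(n,d)=(5,2)$.

Suppose $d=n-2$. After identifying $\Lambda^{n}V$ with $k$ and $\Lambda^{n-1}V$ with $V^{*}$, multiplication by $f \in \Lambda^{n-2}V$ becomes the map $V \rightarrow V^{*}$ attached to the alternating form $(v,v') \mapsto f \wedge v \wedge v'$. Every alternating form arises in this way. If $n$ is even, a general one is nondegenerate, so a single form generates $\Lambda^{n-1}V$. If $n$ is odd, the image of a general one is a hyperplane, and every hyperplane occurs. Hence $\dim I_{n-1}=n-1$ for $r=1$, and $\dim I_{n-1}=n$ for $r \geq 2$.

Now suppose $(n,d)=(5,2)$, so that $\dim \Lambda^{3}V=10$. The case $r=2$ is that of \cite{FLo}, and we include an argument valid in every characteristic. Let $x_{1}, \ldots, x_{5}$ be a basis of $V$, and consider the elements
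$$
f=x_{1}x_{3}+x_{2}x_{4}, \qquad g=x_{1}x_{4}+x_{2}x_{5}
$$
of $\Lambda^{2}V$. Up to sign, the products $fx_{i}$ are
$$
x_{1}x_{2}x_{4}, \quad x_{1}x_{2}x_{3}, \quad x_{2}x_{3}x_{4}, \quad x_{1}x_{3}x_{4}, \quad x_{1}x_{3}x_{5}+x_{2}x_{4}x_{5}.
$$
These are linearly independent, which settles the case $r=1$. Up to sign, the products $gx_{i}$ are
$$
x_{1}x_{2}x_{5}, \quad x_{1}x_{2}x_{4}, \quad x_{1}x_{3}x_{4}+x_{2}x_{3}x_{5}, \quad x_{2}x_{4}x_{5}, \quad x_{1}x_{4}x_{5}.
$$
Thus $fV+gV$ is spanned by the nine monomials other than $x_{3}x_{4}x_{5}$. Adding the form $x_{3}x_{4}$ settles the case $r \geq 3$.

It remains to show that two quadrics never generate $\Lambda^{3}V$. Consider the variety of triples $(K,f',g')$, where $K \subset V$ is a two-dimensional subspace and $f',g' \in K \wedge V$. It is irreducible of dimension $6+7+7=20$, and it maps properly to the $20$-dimensional space of pairs of quadrics. For each triple, $f'V+g'V$ lies in the hyperplane $K \wedge \Lambda^{2}V$, and this hyperplane determines $K$. Hence the fibre over $(f,g)$ consists of the single point $K=kx_{1}+kx_{2}$. The map is therefore generically finite onto its closed image, and so it is surjective. We conclude that $\dim I_{3}=9$ for $r=2$.
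\end{proof}

\end{document}
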